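\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hh}{\mathrm{h}}
\let\eps=\varepsilon

\begin{document}

\title[Rational extensions of Diophantine triples]{Extensions of Diophantine triples by rational numbers with small denominator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{a,b,c\}$ be any $D(\sigma)$-triple with $\sigma\in\{1,4\}$. We prove that a rational number $d>\max\{a,b,c\}$ with denominator $w\ge2$ can extend the triple only if $d\le w^C$, where $C$ is an effectively computable absolute constant. It follows that the theorem of Cipu, Fujita and Mignotte on the $D(\eps^2)$-triples $\{K,A^2K+2\eps A,(A+1)^2K+2\eps(A+1)\}$, proved by them for $|\eps|\le2$, holds for every $\eps$ dividing $2K$ once the fourth element is at least a fixed power of $|\eps|/2$. The main tool is an effective measure of simultaneous approximation to $\sqrt{ac}$ and $\sqrt{bc}$ whose exponent is the same for all triples.
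\end{abstract}

\maketitle

\section{Introduction}\label{sec:intr}

For a nonzero integer $n$, a $D(n)$-tuple is a set of positive integers in which $xy+n$ is a square for all distinct elements $x$, $y$. To a $D(\eps^2)$-triple $\{a,b,c\}$ one attaches the numbers
\[
r=\sqrt{ab+\eps^2},\qquad s=\sqrt{ac+\eps^2},\qquad t=\sqrt{bc+\eps^2},
\]
\[
d_\pm=d_\pm(a,b,c)=a+b+c+\frac{2}{\eps^2}(abc\pm rst).
\]
When $a<b<c<d$, the triple is called \emph{regular} if $c=a+b+2r$, and the quadruple $\{a,b,c,d\}$ is called \emph{regular} if $d=d_+$. For $\eps^2\in\{1,4\}$ the number $d_+$ is an integer which extends the triple, and it has long been conjectured that no other integer $d>c$ does so.

Cipu, Fujita and Mignotte~\cite{CFM} proved that, for positive integers $A$, $K$ and $\eps\in\{\pm1,\pm2\}$, the only way to complete the triple
\begin{equation}\label{fam}
\{K,\ A^2K+2\eps A,\ (A+1)^2K+2\eps(A+1)\}
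\end{equation}
to a $D(\eps^2)$-quadruple is to adjoin $d_+$. It has since been shown that there are no $D(1)$-quintuples~\cite{HTZ} and no $D(4)$-quintuples~\cite{BF}. He and Togb\'e~\cite{HT} proved that only finitely many $D(1)$-quadruples are irregular, and a recent computer-assisted proof by Dujella, Kazalicki and Slijep\v{c}evi\'c~\cite{DKS} shows that there are none. A $D(4)$-triple has at most eight extensions by a larger integer~\cite{BT}; as far as we know, the conjecture is open in this case.

In all these results the new element is an integer. The purpose of this paper is to relax that hypothesis. Call $d\in\bQ$ a \emph{rational extension} of a $D(\sigma)$-triple $\{a,b,c\}$ if $ad+\sigma$, $bd+\sigma$ and $cd+\sigma$ are squares in $\bQ$. For a fixed triple, Siegel's theorem shows that a large rational extension has a large denominator. We prove that this happens effectively, and uniformly over all triples, regular or not.

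\begin{thm}\label{thm:main}
There is an effectively computable absolute constant $C$ with the following property. Let $\sigma\in\{1,4\}$, let $\{a,b,c\}$ be a $D(\sigma)$-triple with $a<b<c$, and let $d$ be a rational extension with denominator $w\ge2$. If $d>c$, or if the triple is regular, then
\[
\max\{c,|d|\}\le w^C .
\]
\end{thm}

Only the value of $C$ can be improved here. Indeed, take a $D(1)$-triple with $c$ large and a point $Q$ with abscissa $d_+$ on the elliptic curve $y^2=(ax+1)(bx+1)(cx+1)$. By $2$-descent, the abscissa $d$ of $3Q$ is a rational extension. The triplication formula shows that $d=d_+/9+O(1)$ and that the denominator of $d$ is at most $c^{O(1)}$. As $c<d<d_+$, this extension is not an integer \cite[Proposition~1]{Du}.

Theorem~\ref{thm:main} carries each uniqueness theorem for integer extensions over to extensions with small denominator. For the triples~\eqref{fam} it frees $\eps$ from the bound $|\eps|\le2$.

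\begin{cor}\label{cor:fam}
Let $A$, $K$ be positive integers and let $\eps$ be any nonzero integer dividing $2K$. If the triple~\eqref{fam} and an integer $d\ge(|\eps|/2)^{3C+4}$ form a $D(\eps^2)$-quadruple, then
\[
d=d_+=\frac{4}{\eps^{2}}(AK+\eps)\bigl((A+1)K+\eps\bigr)\bigl(A(A+1)K+(2A+1)\eps\bigr).
\]
\end{cor}

\begin{cor}\label{cor:all}
Let $\{a,b,c\}$ be any $D(1)$-triple with $a<b<c$. Then $d_+$ is its only rational extension $d>c$ with denominator less than $d^{1/C}$.
\end{cor}

For $|\eps|\le2$ both conditions in Corollary~\ref{cor:fam} are void, and the statement is the main theorem of~\cite{CFM}. The case of denominator $1$ in Corollary~\ref{cor:all} is the main theorem of~\cite{DKS}. We take these two cases from the cited papers. Theorem~\ref{thm:main} itself depends neither on them nor on any computation.

The main new ingredient is Theorem~\ref{thm:app} below, on simultaneous rational approximation to $\sqrt{ac}$ and $\sqrt{bc}$. Rickert's theorem~\cite{R} and its variants give such a measure only for triples of special shape, for instance when $c$ exceeds a constant multiple of $b^4$ (see~\cite{BT}), or when $K\ge30.03|\eps|^3(A+1)$ in~\eqref{fam} (see~\cite{CFM}). Baker's method applies to every triple~\cite{Bu}, but its gain over the trivial exponent tends to $0$ as the triple grows. We obtain a fixed gain for all triples from the fact that the two units governing the Pell equations are both congruent to $1$ modulo $\sqrt c$. In Section~\ref{sec:R} this is used to show that a very good approximation forces the pair of units onto a curve of bounded degree and small height. In Section~\ref{sec:B} that possibility is excluded by a linear form in two logarithms. The extensions of size $c^{O(1)}$ which remain are treated in Sections~\ref{sec:aux} and~\ref{sec:pr}.

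In Section~\ref{sec:five} we deduce a quantitative form of the nonexistence of quintuples. By~\cite{DKS}, its regularity hypothesis is automatic for $\sigma=1$.

\begin{prop}\label{prop:five}
Let $\sigma\in\{1,4\}$ and let $\{a,b,c,d\}$ be a regular $D(\sigma)$-quadruple with $a<b<c<d$. Let $e\ne0$ be a rational number with denominator $w$ such that $ae+\sigma$, $be+\sigma$, $ce+\sigma$, $de+\sigma$ are squares in $\bQ$. Then $\max\{d,|e|\}\le w^{C'}$, where $C'$ is an effectively computable absolute constant.
\end{prop}

Throughout, the constants implied by $\ll$ and $O(\cdot)$ are absolute and effectively computable. We write $\hh$ for the absolute logarithmic height and $\|\cdot\|$ for the distance to the nearest integer.

\section{A uniform version of Rickert's theorem}\label{sec:R}

This section and the next are devoted to the following result.

\begin{thm}\label{thm:app}
There is an effectively computable absolute constant $\tau>0$ such that, for every $D(4)$-triple $\{a,b,c\}$ with $a<b<c$ and every integer $q\ge c^{1/\tau}$,
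\[
\max\bigl\{\|q\sqrt{ac}\,\|,\ \|q\sqrt{bc}\,\|\bigr\}>q^{\tau-1}.
\]
\end{thm}

None of $ab$, $ac$, $bc$ is a square, so $\bL=\bQ(\sqrt{ac},\sqrt{bc})$ has degree $4$. Bugeaud~\cite{Bu} proved that for real quadratic numbers $\xi$, $\zeta$ in distinct fields there are effectively computable $\tau'>0$ and $q_0$ with $\max\{\|q\xi\|,\|q\zeta\|\}>q^{\tau'-1}$ for all $q>q_0$. Since the assertion becomes weaker as $\tau$ decreases, we may disregard the triples with $c$ below any effective bound. It is therefore enough to derive a contradiction, for a sufficiently small absolute $\tau$, from the assumptions
\begin{equation}\label{hyp}
\begin{gathered}
L:=\log c\ge 1/\tau,\qquad T:=\log q\ge L/\tau,\\
|p_1-q\sqrt{ac}\,|\le q^{\tau-1},\qquad |p_2-q\sqrt{bc}\,|\le q^{\tau-1},
\end{gathered}
\end{equation}
where $p_1,p_2\in\bZ$. Until that contradiction is reached, we assume~\eqref{hyp} with $\tau$ small, and no implied constant depends on $\tau$.

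Consider the units of norm $1$
\[
\alpha=\Bigl(\frac{s+\sqrt{ac}}2\Bigr)^2,\qquad \beta=\Bigl(\frac{t+\sqrt{bc}}2\Bigr)^2 .
\]
They satisfy $c<\alpha<\beta<c^2$ and
\begin{equation}\label{gcd}
\alpha-1=\sqrt{ac}\cdot\frac{s+\sqrt{ac}}2,\qquad \beta-1=\sqrt{bc}\cdot\frac{t+\sqrt{bc}}2 .
\end{equation}
Put $m=\lfloor T/\log\alpha\rfloor$ and $n=\lfloor T/\log\beta\rfloor$, so that
\begin{equation}\label{mn}
\frac1{3\tau}\le\frac{T}{3L}\le n\le m\le\frac TL\le\tau T .
\end{equation}
Finally, let
\[
u_1=p_1+q\sqrt{ac},\quad u_2=p_2+q\sqrt{bc},\quad \mu_1=u_1\alpha^{-m},\quad \mu_2=u_2\beta^{-n}.
\]
We have $0<u_i\le3cq$, hence $0<\mu_i\le3c^3$. The other conjugate of $\mu_i$ has modulus at most $q^\tau$. Thus $\mu_1$, $\mu_2$ are algebraic integers all of whose conjugates have modulus at most $q^{4\tau}$. The integers
\[
N_1=p_1^2-acq^2,\qquad N_2=p_2^2-bcq^2
\]
satisfy $|N_i|\le 3cq^\tau\le q^{3\tau}$.

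The next proof follows the pattern of Thue's method: Siegel's lemma, then a Wronskian. Amoroso, Masser and Zannier~\cite{AMZ} applied that method to high powers of a point on a fixed curve. Here no curve is given in advance, and the divisibility~\eqref{gcd} takes its place. For a polynomial $f$, we denote by $|f|$ the sum of the moduli of its coefficients. For $\nu=(\nu_1,\nu_2)$ we write $|\nu|=\nu_1+\nu_2$ and $\partial_\nu=\partial_X^{\nu_1}\partial_Y^{\nu_2}/(\nu_1!\,\nu_2!)$.

\begin{lem}\label{lem:V}
There is a nonzero $V\in\bZ[X,Y]$ with $\deg V\ll m$ and $\log|V|\ll\tau Lm$ which has multiplicity at least $3m$ at $(\alpha,\beta)$.
\end{lem}

\begin{proof}
Let $B=2\cdot10^5$, and let $e_1,\dots,e_{32B}$ be the numbers
\[
q^vp_1^{v_1}p_2^{v_2}(\sqrt{ac})^{v_3}(\sqrt{bc})^{v_4},\qquad 0\le v<2B,\quad v_1,\dots,v_4\in\{0,1\}.
\]
Expanding, and substituting $p_1^2=acq^2+N_1$ and $p_2^2=bcq^2+N_2$, we get
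\[
u_1^iu_2^j=\sum_{k=1}^{32B}c_{ijk}e_k\qquad(0\le i,j<B)
\]
with integers $c_{ijk}$ of modulus at most $q^{O(\tau)}$.

We look for polynomials $P_{ij}\in\bZ[X,Y]$ $(0\le i,j<B)$, of degree less than $m$ in $X$ and less than $n$ in $Y$, such that each of the $32B$ polynomials
\[
f_k=\sum_{i,j}c_{ijk}P_{ij}\,X^{(B-1-i)m}\,Y^{(B-1-j)n}
\]
has multiplicity at least $30m$ at $(1,1)$. This is a system of at most $32B(30m)^2$ homogeneous linear equations. There are $B^2mn\ge B^2m^2/3$ unknowns, which is more than twice as many. The coefficients of the system are integers of modulus at most $4^{Bm}q^{O(\tau)}$. By Siegel's lemma \cite[\S2.9]{BG} and~\eqref{mn}, there is a solution, not all $P_{ij}$ zero, with $|P_{ij}|\le q^{O(\tau)}$. Put
\[
F=\sum_ke_kf_k=\sum_{i,j}u_1^iu_2^j\,P_{ij}\,X^{(B-1-i)m}\,Y^{(B-1-j)n}.
\]
Different pairs $(i,j)$ contribute disjoint sets of monomials, so $F\ne0$.

We claim that $\theta=\partial_\nu F(\alpha,\beta)$ vanishes whenever $|\nu|\le15m$. The coefficients of $F$ are integers of $\bL$, and $F$ has multiplicity at least $30m$ at $(1,1)$. Taylor expansion at $(1,1)$ and~\eqref{gcd} show that $\theta/(\sqrt c)^{15m}$ is an algebraic integer. So if $\theta\ne0$, then
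\[
|N_{\bL/\bQ}(\theta)|\ge c^{30m}\ge q^{10}.
\]
On the other hand, multiplying $\theta$ by the unit $\alpha^{\nu_1-(B-1)m}\beta^{\nu_2-(B-1)n}$ gives a linear combination of the numbers
\[
\mu_1^i\mu_2^j\alpha^u\beta^v\qquad(0\le i,j<B,\quad 0\le u<m,\quad 0\le v<n)
\]
with integer coefficients of modulus at most $q^{O(\tau)}$. Since $\alpha^m\beta^n\le q^2$, each conjugate of this combination has modulus at most $q^{2+O(\tau)}$. Hence $|N_{\bL/\bQ}(\theta)|\le q^{8+O(\tau)}$, and the claim follows.

Renumber so that $f_1,\dots,f_\rho$ is a basis of the span of the $f_k$; here $1\le\rho\le32B$. By the lemma on generalized Wronskians \cite[\S6.3]{BG}, there are indices $\nu^{(1)},\dots,\nu^{(\rho)}$ with $|\nu^{(i)}|<\rho$ such that
\[
V=\det\bigl(\partial_{\nu^{(i)}}f_j\bigr)_{1\le i,j\le\rho}\ne0 .
\]
Clearly $\deg V\ll m$ and $\log|V|\ll\tau T\ll\tau Lm$. As $F$ is a nontrivial linear combination of $f_1,\dots,f_\rho$, we may replace a suitable $f_j$ by $F$ at the cost of multiplying $V$ by a nonzero constant. Hence the multiplicity of $V$ at $(\alpha,\beta)$ is at least $15m-32B\ge3m$.
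\end{proof}

The next step is the case of a single factor in Faltings' product theorem~\cite{Fa}, for which we give a direct proof.

\begin{prop}\label{prop:G}
There is a nonzero $G\in\bZ[X,Y]$ such that $G(\alpha,\beta)=0$, $\deg G\ll1$ and $|G|\le c^{O(\tau)}$.
\end{prop}

\begin{proof}
The Mahler measure $M$ is multiplicative, and every nonzero $f\in\bZ[X,Y]$ satisfies $1\le M(f)\le|f|\le4^{\deg f}M(f)$ \cite[\S1.6]{BG}. Factor $V$ as an integer times $\prod V_i^{k_i}$, where the $V_i\in\bZ[X,Y]$ are nonconstant, irreducible and pairwise coprime. If some $V_i$ with $k_i\ge m$ vanishes at $(\alpha,\beta)$, we can take $G=V_i$, because $\deg V_i\le(\deg V)/m$, $M(V_i)\le M(V)^{1/m}$ and $\tau L\ge1$.

Suppose there is no such factor. Let $W$ be the product of those $V_i^{k_i}$ for which $V_i$ involves $Y$ and vanishes at $(\alpha,\beta)$. The only other $V_i$ which can vanish there is the minimal polynomial of $\alpha$, and it contributes less than $m$ to the multiplicity. So $W$ has multiplicity at least $2m$ at $(\alpha,\beta)$. Consider
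\[
W^*=\sum_{j=0}^{m}l_j\,\partial_{(0,j)}W .
\]
A factor $V_i$ of $W$ has $k_i<m$ and does not divide $\partial_{(0,k_i)}W$. Hence it divides $W^*$ only when $(l_0,\dots,l_m)$ lies in a proper linear subspace. There are at most $\deg V$ such subspaces, so we can avoid them all with integers $0\le l_j\le\deg V$. Then
\[
R=\operatorname{Res}_Y(W,W^*)\in\bZ[X]
\]
is nonzero. Both $W$ and $W^*$ have degree $O(m)$, and $\log|W|$, $\log|W^*|$ are $O(\tau Lm)$. Thus $\log|R|\ll\tau Lm^2$.

The polynomial $W^*$ has multiplicity at least $m$ at $(\alpha,\beta)$. So the intersection number of $W$ and $W^*$ at that point is at least $2m^2$, and $R$ vanishes at $\alpha$ to at least that order. Therefore
\[
2m^2L\le 2m^2\log\alpha\le\log M(R)\ll\tau Lm^2,
\]
which is impossible for small $\tau$.
\end{proof}

\section{Application of Baker's method}\label{sec:B}

Cipu, Fujita and Mignotte~\cite{CFM} reduce three logarithms to two by using a quotient of units which is close to $1$. The curve $G=0$ will supply a number that plays the same part for an arbitrary triple. We need Laurent's estimate in the following form.

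\begin{lem}\label{lem:L}
Let $\xi$, $\zeta$ be positive elements of a real number field of degree $D$, let $l$ be a positive integer, and suppose that $\Lambda=l\log\xi-\log\zeta\ne0$. Let $\lambda\ge1$, $a_1$, $a_2$ be real numbers with $\lambda\ge D(\log\lambda+3)$ and
\[
a_1\ge\max\{\lambda,\ e^\lambda|\log\xi|+2D\hh(\xi)\},\quad
a_2\ge\max\{\lambda,\ l,\ e^\lambda|\log\zeta|+2D\hh(\zeta)\}.
\]
Then $\log|\Lambda|\ge-C_0a_1a_2/\lambda$, where $C_0$ is an effectively computable absolute constant.
\end{lem}

\begin{proof}
Suppose first that $\xi$, $\zeta$ are multiplicatively independent and lie on the same side of $1$. After inverting both if necessary, apply \cite[Theorem~2]{La} with $\mu=1$, $\rho=e^\lambda$ and $h=\lambda$. This value of $h$ is admissible because $l/a_2+1/a_1\le2$. The quantities $C$ and $C'$ of that theorem are then $O(\lambda^{-3})$, and the assertion follows.

In the remaining cases $|\Lambda|\ge|\log\theta|$ for some positive $\theta\ne1$ in the field with $\hh(\theta)\le\max\{\hh(\xi),\hh(\zeta)\}$. Indeed, one can take a generator of the group $\langle\xi,\zeta\rangle$ if it is cyclic, and $\theta=\xi$ otherwise. Liouville's inequality then gives $\log|\Lambda|\ge-2\max\{a_1,a_2\}$, which suffices.
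\end{proof}

\begin{lem}\label{lem:gamma}
There are positive integers $i,j\ll1$ and a positive real algebraic number $\gamma$, of degree $O(1)$ and with $\hh(\gamma)\ll\tau L$, such that
\[
\bigl|\log(\alpha^i\beta^{-j}\gamma^{-1})\bigr|\le c^{-\delta},
\]
where $\delta\in(0,1)$ is an effectively computable absolute constant.
\end{lem}

\begin{proof}
Since $G(\alpha,\beta)=0$, the largest of the monomials $\alpha^u\beta^v$ occurring in $G$ is at most $|G|$ times the second largest. Hence $|i\log\alpha-j\log\beta|\ll\tau L$ for some integers $i$, $j$, not both zero, of modulus at most $\deg G$. As $\log\alpha$ and $\log\beta$ exceed $L$, we may take $i$, $j$ positive and coprime. Put $\omega=\alpha^i\beta^{-j}$, so that $|\log\omega|\ll\tau L$.

Give $X$ the weight $j$ and $Y$ the weight $i$. The part of $G$ of highest weight is a monomial times $G_0(X^iY^{-j})$, where $G_0$ is a nonzero integer polynomial with $\deg G_0\ll1$ and $|G_0|\le|G|$. In view of $\alpha^u\beta^v=\beta^{(ju+iv)/i}\omega^{u/i}$, the relation $G(\alpha,\beta)=0$ gives
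\[
|G_0(\omega)|\le c^{O(\tau)}\beta^{-1/i}\le c^{-1/(2i)} .
\]
So $G_0$ is not constant and has a complex root $\gamma_0$ with $|\omega-\gamma_0|\le c^{-2\delta}$, for an absolute $\delta>0$. We have $\hh(\gamma_0)\le\log|G_0|\ll\tau L$. Since $\omega\ge c^{-O(\tau)}$ and $\tau L\ge1$, the real part $\gamma$ of $\gamma_0$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:app}$]
Both $u_1/\sqrt{ac}$ and $u_2/\sqrt{bc}$ differ from $2q$ by at most $q^{\tau-1}$. They are distinct, being irrational elements of different quadratic fields. Their quotient is $\chi\alpha^m\beta^{-n}$, where $\chi=\mu_1\sqrt{bc}/(\mu_2\sqrt{ac})$ has $\hh(\chi)\ll\tau T$. Thus $\Lambda=\log(\chi\alpha^m\beta^{-n})$ satisfies
\begin{equation}\label{Lam}
0<|\Lambda|\le1/q .
\end{equation}
With the notation of Lemma~\ref{lem:gamma}, put
\[
l=\lfloor m/i\rfloor,\qquad \xi=\alpha^i\beta^{-j}\gamma^{-1},\qquad \zeta=\chi^{-1}\gamma^{-l}\alpha^{il-m}\beta^{n-jl}.
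\]
Then $\Lambda=l\log\xi-\log\zeta$ and $1\le l\le T/L$. From $|m\log\alpha-n\log\beta|\le2L$ and $|i\log\alpha-j\log\beta|\ll\tau L$ we obtain
\[
|n-jl|\log\beta\ll L+l\tau L\ll\tau T .
\]
Hence $\hh(\zeta)\ll\tau T$, while $\hh(\xi)\ll L$. The numbers $\xi$, $\zeta$ lie in a real field of degree $O(1)$.

Choose $\lambda=\delta L$, which is large by~\eqref{hyp}. Then $e^\lambda|\log\xi|\le1$, and~\eqref{Lam} gives $e^\lambda|\log\zeta|\le l+1\ll\tau T$. So Lemma~\ref{lem:L} applies with $a_1\ll L$ and $a_2\ll\tau T$. It yields
\[
T\le-\log|\Lambda|\ll\tau T,
\]
which is the desired contradiction when $\tau$ is small enough.
\end{proof}

From now on $\tau$ is the constant of Theorem~\ref{thm:app}.

\begin{prop}\label{prop:poly}
Let $\{a,b,c\}$ be a $D(4)$-triple with $a<b<c$, and let $d$, $N$ be positive integers. If each of $ad$, $bd$, $cd$ differs from a perfect square by at most $N$, then $d\le(cN)^{O(1)}$.
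\end{prop}

\begin{proof}
Let the squares be $x^2$, $y^2$, $z^2$ with $x,y,z\ge0$. Then $|(cx)^2-acz^2|$ and $|(cy)^2-bcz^2|$ are at most $2c^2N$. If $z\ge c^{1/\tau}$, Theorem~\ref{thm:app} with $q=z$ gives $z^{\tau-1}<2c^2N/z$. So in any case $z<(2c^2N)^{1/\tau}$, and $d\le z^2+N$.
\end{proof}

\section{Auxiliary results on rational extensions}\label{sec:aux}

In this section $\{a,b,c\}$ is a $D(4)$-triple with $a<b<c$, the number $g\in\{1,2\}$ is a common divisor of $a$, $b$, $c$, and $w\ge2$ is an integer. The value $g=2$ serves for doubled $D(1)$-triples. Put
\[
\cN=\{d\in\bQ:\ w^2d\in\bZ,\ d\notin g\bZ\}.
\]
None of $0$, $a$, $b$, $c$, $d_\pm(a,b,c)$ belongs to $\cN$.

We write $X\lesssim Y$ for $X\le w^{O(1)}Y$, and $X\approx Y$ for $X\lesssim Y\lesssim X$. We often use Liouville's inequality in this form: an algebraic number $\theta\ne0$ of degree at most $4$ with $\hh(\theta)\ll\log w$ satisfies $|\theta|\gtrsim1$. So does any nonzero rational number with denominator $\lesssim1$.

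We say that $c$ is \emph{large} if $c>w^{C_1}$, where $C_1$ is a sufficiently big, effectively computable absolute constant. No implied constant will depend on $C_1$. Thus, for large $c$, an estimate $c^\eta\lesssim1$ with an absolute $\eta>0$ is a contradiction. Note that
\begin{equation}\label{pos}
\text{if $c$ is large, $d\in\cN$ and $cd+4\ge0$, then $d\ge w^{-2}$.}
\end{equation}

We begin with a gap principle. Let $a_1,\dots,a_4$ be distinct positive rational numbers with $a_ia_j+4=r_{ij}^2$ for $i\ne j$, where the $r_{ij}$ are positive and rational. The numbers $d_\pm$ attached to any three of the $a_i$ are the roots, in the remaining variable, of the symmetric polynomial
\[
\Phi(a_1,a_2,a_3,a_4)=\sum_ia_i^2-2\sum_{i<j}a_ia_j-a_1a_2a_3a_4-16 .
\]
For $i=1,2$ put
\[
f_i=d_-(a_i,a_3,a_4),\qquad \gamma_i=\tfrac12(r_{i3}r_{i4}-a_ir_{34}).
\]
Direct calculation gives
\begin{gather}
\gamma_i^2=a_if_i+4,\qquad \gamma_ir_{34}=a_3+a_4-a_i-f_i,\label{id1}\\
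f_i\cdot d_+(a_i,a_3,a_4)=\Phi(a_i,0,a_3,a_4).\label{id2}
\end{gather}
By~\eqref{id1}, $\gamma_i$ determines the sum and the product of $a_i$ and $f_i$. So $\gamma_1=\gamma_2$ forces $f_1=a_2$, and therefore
\begin{equation}\label{id3}
\gamma_1=\gamma_2\quad\Longrightarrow\quad\Phi(a_1,a_2,a_3,a_4)=0 .
\end{equation}

\begin{lem}\label{lem:gap}
If $a_1<a_2<a_3<a_4$ lie in $w^{-2}\bZ$ and $\Phi(a_1,a_2,a_3,a_4)\ne0$, then $a_1^2a_3^3\lesssim a_4$.
\end{lem}

\begin{proof}
The claim is trivial if $a_4\lesssim1$, so we may assume that $a_4$ exceeds any fixed power of $w$. Since $d_+(a_i,a_3,a_4)>a_ia_3a_4$, identity~\eqref{id2} gives $|f_i|\lesssim a_4/(a_ia_3)$. By~\eqref{id3} we have $|\gamma_1-\gamma_2|\gtrsim1$, so~\eqref{id1} yields
\[
\sqrt{a_3a_4}\lesssim|\gamma_1-\gamma_2|\,r_{34}=|a_1+f_1-a_2-f_2|\lesssim\max\Bigl\{a_2,\frac{a_4}{a_1a_3}\Bigr\}.
\]
If the second term is the maximum, we are done.

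Otherwise $a_2\approx a_3\approx a_4\approx r_{34}$. Then $|f_1|\lesssim1$ and $|f_2|\lesssim1/a_4$, so that $f_2=0$. By~\eqref{id1},
\[
a_3+a_4-a_2=2r_{34}\qquad\text{and}\qquad(\gamma_1-2)r_{34}=a_2-a_1-f_1 .
\]
The second equation shows that $1<\gamma_1\lesssim1$, and the first gives
\[
(r_{14}-r_{13})^2-r_{12}^2=2a_1r_{34}+4-2r_{13}r_{14}=4-4\gamma_1\ne0 .
\]
Hence $|r_{14}-r_{13}-r_{12}|\gtrsim1$, and so $r_{12}<r_{14}-r_{13}+r_{12}\lesssim1$. This implies $a_4\approx a_2\lesssim1$, contrary to our assumption.
\end{proof}

\begin{lem}\label{lem:small}
Suppose that $c$ is large and that $e\in\cN$ is a rational extension of $\{a,b,c\}$ with $e<c$. Then $e\ge w^{-2}$, $\Phi(a,b,c,e)\ne0$ and
\[
\min\{a,e\}^2\max\{b,e\}^3\lesssim c .
\]
\end{lem}

\begin{proof}
The first assertion is~\eqref{pos}. The second holds because $e\ne d_\pm(a,b,c)$. The third follows from Lemma~\ref{lem:gap}.
\end{proof}

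Now let $d\in\cN$ be a rational extension with $d>c$, and write
\[
ad+4=x^2,\qquad bd+4=y^2,\qquad cd+4=z^2
\]
with $x,y,z>0$. We embed $(x,z)$ in a doubly infinite sequence of solutions of $cx_j^2-az_j^2=4(c-a)$ by setting
\begin{equation}\label{step}
x_{j\pm1}=\tfrac12(sx_j\pm az_j),\qquad z_{j\pm1}=\tfrac12(sz_j\pm cx_j).
\end{equation}
All $x_j$ are positive. The numbers $d_j=(x_j^2-4)/a=(z_j^2-4)/c$ satisfy
\[
d_{j\pm1}=a+c+d_j+\tfrac12(acd_j\pm sx_jz_j).
\]
If $k$ is a positive integer with $k^2d_j\in\bZ$, then $kx_j$, $kz_j$ are integers and $s(kx_j)(kz_j)\equiv ack^2d_j\pmod2$, whence $k^2d_{j\pm1}\in\bZ$. Also, if $g=2$ and $d_j$ is an even integer, then so is $d_{j\pm1}$. It follows that $d_j\in\cN$ and $x_j,z_j\in w^{-1}\bZ$ for all $j$. From~\eqref{step} one gets
\begin{gather}
z_{j+1}-z_{j-1}=cx_j,\qquad x_{j+1}-x_{j-1}=az_j,\label{rec1}\\
z_{j+1}+z_{j-1}=sz_j,\qquad z_{j+1}z_{j-1}=z_j^2-c(c-a),\label{rec2}\\
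z_{j+2}+z_{j-2}=(ac+2)z_j.\label{rec3}
\end{gather}

We choose the numbering so that $z=z_{2m}$ for some $m$, and $|z_0|$ is minimal among the $|z_{2j}|$. (The letters $m$, $n$ no longer have their meaning from Section~\ref{sec:R}.) Since $z_{2j}$ is strictly increasing,
\begin{equation}\label{min}
z_{-2}\le-|z_0|,\qquad z_2\ge|z_0| .
\end{equation}
In the same way, with $b$, $t$ in place of $a$, $s$, we embed $(y,z)$ in a sequence $(y_j,z'_j)$ with $z=z'_{2n}$ and $|z'_0|$ minimal among the $|z'_{2j}|$.

The next lemma is a version with denominators of Dujella's comparison of initial terms (see~\cite{Du}).

\begin{lem}\label{lem:init}
If $c$ is large, then $z_0=z'_0$ and $|z_0|<c$.
\end{lem}

\begin{proof}
By~\eqref{pos}, every $d_j$ is at least $w^{-2}$; in particular $z_0\ne0$. Let $\kappa$ be the sign of $z_0$, and put
\[
u=|z_0|/c,\qquad v=|z_{-2\kappa}|/c,\qquad \xi=x_{-\kappa},\qquad f=d_{-\kappa}.
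\]
By~\eqref{rec1}, \eqref{rec2} and~\eqref{min},
\begin{equation}\label{uv}
u\le v,\qquad u+v=\xi,\qquad uv=1-\frac ac-\frac{(v-u)^2}{s^2}.
\end{equation}
In particular $u<1$, that is, $|z_0|<c$.

Suppose for the moment that $u\gtrsim1$. Then $v\lesssim1$ and $\xi\lesssim1$. As $\xi^2-4=af$, we get $a\approx f\approx1$. Now~\eqref{uv} gives $|(v-u)^2-(\xi^2-4)|\lesssim1/c$, and hence
\begin{equation}\label{near}
\Bigl|\frac{z_0}c-\vartheta\Bigr|\lesssim\frac1c,\qquad\text{where}\quad\vartheta=\frac\kappa2\bigl(\xi-\sqrt{\xi^2-4}\bigr),\quad\hh(\vartheta)\ll\log w .
\end{equation}
The number $\vartheta$ is irrational. Indeed, if $\sqrt{af}$ were rational, then factoring the left side of
\[
(az_{-\kappa})^2-afs^2=4a(a-f)\ne0
\]
would give $s\lesssim1$. The same argument applies to the second sequence if $|z'_0|/c\gtrsim1$; we denote the corresponding quantities by $\kappa'$, $\xi'$, $\vartheta'$.

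By~\eqref{rec1}, both $z_0$ and $z'_0$ are congruent to $z$ modulo $(c/w)\bZ$. So $(z_0-z'_0)/c=k/w$ for an integer $k$ with $|k|<2w$. Assume $k\ne0$. Then one of $|z_0|/c$, $|z'_0|/c$ is at least $1/(2w)$. The two cases are treated alike, so say it is the first. By~\eqref{near}, $z'_0/c$ is within $\lesssim1/c$ of the irrational number $\vartheta-k/w$, whose modulus is $\gtrsim1$. Hence $|z'_0|/c\gtrsim1$ as well, and
\[
|\vartheta-\vartheta'-k/w|\lesssim1/c .
\]
By Liouville's inequality, $\vartheta-\vartheta'=k/w$. So the irrational numbers $\kappa\sqrt{\xi^2-4}$ and $\kappa'\sqrt{\xi'^2-4}$, whose squares are rational, have a rational difference. They must then be equal. This gives $\kappa=\kappa'$, $\xi=\xi'$ and $k=0$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:pr}

We keep the notation of Section~\ref{sec:aux}. The next proof combines Proposition~\ref{prop:poly} with the congruence method of Dujella and Peth\H{o}~\cite{DP}.

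\begin{prop}\label{prop:big}
If $\{a,b,c\}$ has a rational extension $d\in\cN$ with $d>c$, then $d\lesssim1$.
\end{prop}

\begin{proof}
Proposition~\ref{prop:poly}, applied to the integer $w^2d$ with $N=4w^2$, gives $d\le(cw)^{O(1)}$. It therefore suffices to show that $c$ is not large. Assume that it is; then $d\le c^{O(1)}$.

By Lemma~\ref{lem:init}, $e=(z_0^2-4)/c\in\cN$ is a rational extension of $\{a,b,c\}$ with $e<c$. Put $p=\min\{a,e\}$ and $P=\max\{b,e\}$. Lemma~\ref{lem:small} gives
\begin{equation}\label{pP}
p^2P^3\lesssim c,\qquad\text{and in particular}\qquad P\lesssim c^{1/3}.
\end{equation}
Let $\kappa$ be the sign of $z_0$. We use \eqref{id1}--\eqref{id3} with $(a_1,a_2,a_3,a_4)=(a,b,e,c)$. Here $r_{34}=|z_0|\approx\sqrt{ce}$, $\gamma_1=x_{-\kappa}$ and $\gamma_2=y_{-\kappa}$. By~\eqref{pP}, the right side of~\eqref{id2} lies between $c^2/2$ and $c^2$. Hence $f_1$, $f_2$ are positive, and
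\begin{equation}\label{sizes}
f_1\approx\frac c{ae},\qquad f_2\approx\frac c{be},\qquad \gamma_1\approx\gamma_2\approx\sqrt{\frac ce}.
\end{equation}

\emph{Step 1: $1\le n<m\ll1$.} As $z>c>|z_0|$, we have $m,n\ge1$.

Suppose that $\gamma_2\le\gamma_1$. Then~\eqref{id1} gives $f_2<f_1$, and so
\[
0\le(\gamma_1-\gamma_2)|z_0|=b-a+f_2-f_1<b .
\]
Thus $\gamma_1-\gamma_2\lesssim c^{-1/6}$, which forces $\gamma_1=\gamma_2$. This contradicts~\eqref{id3} and Lemma~\ref{lem:small}. So $\gamma_1<\gamma_2$. Now
\begin{equation}\label{x1}
(x_1,y_1)=\begin{cases}(\gamma_1,\gamma_2)&\text{if }\kappa=-1,\\(\gamma_1+az_0,\ \gamma_2+bz_0)&\text{if }\kappa=1,\end{cases}
\end{equation}
and therefore $x_1<y_1$. The differences $\Delta_j=z'_{2j}-z_{2j}$ satisfy $\Delta_0=0$, $\Delta_1=c(y_1-x_1)>0$ and
\[
\Delta_{j+1}=(bc+2)\Delta_j-\Delta_{j-1}+(b-a)cz_{2j}.
\]
They are thus increasing. Hence $z_{2m}=z'_{2n}>z_{2n}$, that is, $m>n$.

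Since $x_1>2$ and $|z_0|<c$, we have $cx_1/2\le z_2\le2cx_1$. By~\eqref{rec3} and~\eqref{min}, $ac\le z_{2j+2}/z_{2j}\le ac+3$ for $j\ge1$. So $c^m\le z\le c^{O(1)}$, and $m\ll1$.

\emph{Step 2: the size of $b/a$.} The last estimates and their analogues for $z'_{2j}$ give
\[
x_1(ac)^{m-1}\approx y_1(bc)^{n-1}.
\]
By~\eqref{sizes} and~\eqref{x1}, we have $y_1/x_1\lesssim1$ if $\kappa=-1$, and $y_1/x_1\lesssim b/a$ if $\kappa=1$. As $m>n$, it follows that $c\lesssim(b/a)^{n-1}$ in the first case, so that $n\ge2$, and $c\lesssim(b/a)^n$ in the second. In both cases
\begin{equation}\label{ba}
n+\kappa\ge1\qquad\text{and}\qquad b/a\gtrsim c^{1/n}.
\end{equation}

\emph{Step 3: the congruence.} By~\eqref{rec1},
\[
x_1+x_3+\dots+x_{2m-1}=\frac{z-z_0}c=y_1+y_3+\dots+y_{2n-1}.
\]
Moreover $x_{2j+1}\equiv x_1+jaz_0$ and $y_{2j+1}\equiv y_1+jbz_0$ modulo $(c/w)\bZ$. Put $M=m(m+\kappa)/2$ and $N=n(n+\kappa)/2$. Using~\eqref{x1} we obtain
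\begin{equation}\label{J}
J:=m\gamma_1-n\gamma_2+(Ma-Nb)z_0\in\frac cw\bZ .
\end{equation}
Multiply by $|z_0|$, and use~\eqref{id1} and $z_0^2=ce+4$. This shows that
\[
J':=mf_1-nf_2+m(a-e)-n(b-e)-4\kappa(Ma-Nb)\in\frac c{w^2}\bZ .
\]
Here $J'=mf_1-nf_2+O(P)$. Since $ae\le pP$, the estimates~\eqref{pP}, \eqref{sizes} and~\eqref{ba} give
\[
\frac{f_2}{f_1}\lesssim\frac ab\lesssim c^{-1/n},\qquad \frac P{f_1}\lesssim\frac{pP^2}{c}\lesssim\frac1{pP}\lesssim c^{-1/n}.
\]
As $n\ll1$, we conclude that $mf_1/2<J'<2mf_1$. In particular $J'\ne0$, so $f_1\gtrsim c$. By~\eqref{sizes} this means that $a\approx e\approx1$.

It follows that $\gamma_1\approx\gamma_2\approx|z_0|\approx\sqrt c$. Then $|J|\lesssim b\sqrt c\lesssim c^{5/6}$, so $J=0$ by~\eqref{J}. Since $N\ge1$, this yields
\[
b|z_0|\le m\gamma_1+n\gamma_2+Ma|z_0|\lesssim\sqrt c .
\]
Hence $b\lesssim1$, which contradicts~\eqref{ba}.
\end{proof}

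\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
If $\sigma=4$, take $g=1$. If $\sigma=1$, double $a$, $b$, $c$, $d$ and take $g=2$. In either case we have a $D(4)$-triple and a rational extension $d\in\cN$, and we must show that $\max\{c,|d|\}\lesssim1$. For $d>c$ this is Proposition~\ref{prop:big}.

Suppose that $d<c$ and that the triple is regular. Then $|d|<c<4b$. If $c$ were large, Lemma~\ref{lem:small} would give $b^3\lesssim c$, hence $c\lesssim1$, a contradiction. So $c\le w^{C_1}$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:fam}$]
Multiplication by $2/|\eps|$ turns~\eqref{fam} into a regular $D(4)$-triple of the same form, with parameters $A$, $2K/|\eps|$ and $\pm2$. It turns $d$ into a rational extension $d'$ whose denominator divides $\eps$. If $d'$ were not an integer, we would have $|\eps|\ge3$, and Theorem~\ref{thm:main} would give
\[
d\le|\eps|^{C+1}<(|\eps|/2)^{3C+4}.
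\]
So $d'$ is an integer, and \cite[Theorem~1]{CFM} determines it. The stated formula follows because it is homogeneous of degree $1$ in $(K,\eps)$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:all}$]
By Theorem~\ref{thm:main}, such an extension is an integer. By \cite[Theorem~1.1]{DKS}, every $D(1)$-quadruple is regular, so $d=d_+$.
\end{proof}

\section{An application to the study of rational quintuples}\label{sec:five}

Euler extended the quadruple $\{1,3,8,120\}$ by $777480/8288641$, and Arkin, Hoggatt and Straus~\cite{AHS} generalized his construction to regular $D(1)$-quadruples. The fifth element so obtained has denominator at most $d^{O(1)}$. Proposition~\ref{prop:five} says that a denominator as large as a fixed power of $d$ cannot be avoided.

\begin{proof}[Proof of Proposition~$\ref{prop:five}$]
Suppose that $e$ is an integer. It is positive, since $de+\sigma\ge0$. It differs from $a$, $b$, $c$, $d$, since $e^2+\sigma$ is not a square. We would thus have a $D(\sigma)$-quintuple, contrary to~\cite{HTZ,BF}. So $w\ge2$.

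After doubling when $\sigma=1$, we are in the setting of Section~\ref{sec:aux} with $e\in\cN$. Regularity gives $d\ll abc$. If $e>c$, then $c<e\lesssim1$ by Proposition~\ref{prop:big}, and we are done.

If $e<c$, then $|e|<c$, and it suffices to show that $c$ is not large. If it were, Lemma~\ref{lem:small} for the triples $\{a,b,c\}$ and $\{b,c,d\}$ would give $b^3\lesssim c$ and $c^3\lesssim d$. Then $c^3\lesssim abc\lesssim c^{5/3}$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

We have not settled the conjecture that every $D(4)$-quadruple of integers is regular. An irregular one must have $b>10^5$~\cite{BT}. Our constants are effective, but we have not computed them, and they are far too large to connect with that bound. By Theorem~\ref{thm:main}, a proof of the conjecture would at once extend Corollary~\ref{cor:all} to all $D(4)$-triples.

The condition $\eps\mid2K$ in Corollary~\ref{cor:fam} makes the triple proportional to a $D(4)$-triple, so that $\alpha$ and $\beta$ are units. Without it, we do not know whether the fourth element of an irregular quadruple containing~\eqref{fam} is bounded by a fixed power of $|\eps|$.

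\begin{thebibliography}{99}

\bibitem{AMZ} F. Amoroso, D. Masser and U. Zannier, \emph{Bounded height in pencils of finitely generated subgroups}, Duke Math. J. 166 (2017), 2599--2642.

\bibitem{AHS} J. Arkin, V. E. Hoggatt and E. G. Straus, \emph{On Euler's solution of a problem of Diophantus}, Fibonacci Quart. 17 (1979), 333--339.

\bibitem{BT} M. Bliznac Trebje\v{s}anin, \emph{Extension of a Diophantine triple with the property $D(4)$}, Acta Math. Hungar. 163 (2021), 213--246.

\bibitem{BF} M. Bliznac Trebje\v{s}anin and A. Filipin, \emph{Nonexistence of $D(4)$-quintuples}, J. Number Theory 194 (2019), 170--217.

\bibitem{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.

\bibitem{Bu} Y. Bugeaud, \emph{Effective simultaneous rational approximation to pairs of real quadratic numbers}, Mosc. J. Comb. Number Theory 9 (2020), 353--360.

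\bibitem{CFM} M. Cipu, Y. Fujita and M. Mignotte, \emph{Two-parameter families of uniquely extendable Diophantine triples}, Sci. China Math. 61 (2018), 421--438; arXiv:1611.08646.

\bibitem{Du} A. Dujella, \emph{There are only finitely many Diophantine quintuples}, J. Reine Angew. Math. 566 (2004), 183--214.

\bibitem{DKS} A. Dujella, M. Kazalicki and S. Slijep\v{c}evi\'c, \emph{Determinants and the regularity of Diophantine quadruples}, preprint (2026), arXiv:2612.32603.

\bibitem{DP} A. Dujella and A. Peth\H{o}, \emph{A generalization of a theorem of Baker and Davenport}, Quart. J. Math. Oxford Ser. (2) 49 (1998), 291--306.

\bibitem{Fa} G. Faltings, \emph{Diophantine approximation on abelian varieties}, Ann. of Math. (2) 133 (1991), 549--576.

\bibitem{HT} B. He and A. Togb\'e, preprint (2026), arXiv:2610.18912.

\bibitem{HTZ} B. He, A. Togb\'e and V. Ziegler, \emph{There is no Diophantine quintuple}, Trans. Amer. Math. Soc. 371 (2019), 6665--6709.

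\bibitem{La} M. Laurent, \emph{Linear forms in two logarithms and interpolation determinants II}, Acta Arith. 133 (2008), 325--348.

\bibitem{R} J. H. Rickert, \emph{Simultaneous rational approximations and related Diophantine equations}, Math. Proc. Cambridge Philos. Soc. 113 (1993), 461--472.

\end{thebibliography}

\end{document}
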